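\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cX{{\mathcal X}}
\newcommand\eps{\varepsilon}

\title{An elementary proof of Lafforgue's theorem and its generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Lorscheid derived Lafforgue's finiteness theorem for rigid matroids from a dimension inequality for bands, which they obtained from the Bieri--Groves theorem. We give a short proof of this inequality, and of its relative version, from first principles. The tropical points that are needed are found by maximizing the norm of a monomial against a Gaussian weight.
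\end{abstract}

\maketitle

\section{Introduction}

A matroid is \emph{rigid} if the only regular subdivision of its basis polytope into matroid polytopes is the trivial one. By a theorem attributed to Lafforgue \cite{Lafforgue}, the representations of a rigid matroid over a given field fall into finitely many projective equivalence classes. A proof is sketched in \cite[Theorem 7.8]{Fink}. Baker and Lorscheid \cite{BL} gave a complete proof and showed that the result is a case of a purely algebraic inequality: for a finitely generated band $B$, the scheme of points of $B$ over a field has dimension at most that of the space of tropical points of $B$. They also proved a version for the fibers of a homomorphism.

The difficulty in their proofs is carried by the theorem of Bieri and Groves \cite{BG} that the tropicalization of a $d$-dimensional variety is a polyhedral complex of dimension $d$. That theorem is proved by valuation theory and polyhedral geometry, or by Gr\"obner theory \cite[Chapter 3]{MS}.

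In this paper we prove both inequalities, in full generality, by a direct argument of about two pages. We use no theorem of tropical geometry, no Gr\"obner bases, and not even the extension of absolute values to algebraic extensions. Apart from standard facts about Krull dimension and covering dimension, the tools are linear algebra and the Bolzano--Weierstrass theorem.

The idea is as follows. A tropical point is essentially a multiplicative way of measuring monomials $a^m$ that respects the ultrametric inequality. On a finite field extension, the maximum norm with respect to a basis is ultrametric, but usually not multiplicative. However, near an exponent $m$ that maximizes $\|a^m\|e^{-\eps\, m\cdot m}$, the norm is bounded above by a function that becomes multiplicative as $\eps\to0$. This one-sided bound is all that is needed.

Several ingredients have a history. Proposition~\ref{prop:cube} is the lower bound in the Bieri--Groves theorem, and the use of a transcendence basis and of ties between the terms of a relation goes back to Bergman \cite{Bergman} and to \cite{BG}. Comparing monomials by the Euclidean length of their exponents is an idea of Bieri and Strebel \cite{BS}, and touching a graph with a paraboloid is a standard device in analysis \cite{CIL}. Extracting a tropical point from a non-multiplicative function on monomials is the subject of the tropical dual Nullstellensatz of Grigoriev and Podolskii \cite{GP}; see also \cite{ABG}. None of these results is assumed here. Our contribution is the proof of Lemma~\ref{lem:max} and the resulting short route to the theorems of \cite{BL}.

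\section{Statement of the theorems}

The definitions of bands and of the tropical hyperfield $\T$ are recalled in Appendix~\ref{app:bands}. A \emph{valued field} is a field with a non-archimedean absolute value $|\cdot|$, which may be trivial. The empty space has dimension $-1$.

\subsection{The dimension inequality}

Let $B$ be a finitely generated band and $K$ a field. Let $\rho_K(B)$ be the quotient of the monoid algebra $K[B]$ by the ideal generated by the zero element of $B$ and the sums in the nullset $N_B$. It is a finitely generated $K$-algebra, and by construction the set of $K$-points of $X_{B,K}=\Spec\rho_K(B)$ is $\Hom(B,K)$.

Evaluation at a finite set of generators embeds $\Sigma_B=\Hom(B,\T)$ in some $\R_{\geq0}^N$. The induced topology is that of pointwise convergence. As in \cite{BL}, the dimension of $\Sigma_B$ and of its subspaces is the covering dimension. For finitely presented $B$ this is the dimension of $\Sigma_B$ as a polyhedral complex, but we do not assume finite presentation.

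\begin{thm}[{\cite[Theorem 2.1]{BL}}]\label{thm:absolute}
Let $B$ be a finitely generated band and $K$ a field. Then $\dim X_{B,K}\leq\dim\Sigma_B$. In particular, if $\Sigma_B$ is finite, then so is $\Hom(B,K)$.
\end{thm}

For a matroid $M$, let $\cX_M(P)$ be the set of rescaling classes of representations of $M$ over a pasture $P$. Over a field these are the projective equivalence classes, and over $\T$ they are the classes of valuated matroids with underlying matroid $M$. There is a finitely generated pasture $F_M$, the \emph{foundation} of $M$, with $\cX_M(P)=\Hom(F_M,P)$ naturally in $P$ \cite{BLmoduli,BLfound}. The case $B=F_M$ of Theorem~\ref{thm:absolute} contains Lafforgue's theorem.

\begin{cor}[Lafforgue]\label{cor:Lafforgue}
A rigid matroid has finitely many projective equivalence classes of representations over each field.
\end{cor}

In \cite{BL} this deduction passes through foundations and a tropical characterization of rigidity. To stay self-contained, we give a direct deduction in Appendix~\ref{app:matroids}.

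\subsection{The relative version}

A homomorphism $f:B_1\to B_2$ of bands induces maps $f_P:\Hom(B_2,P)\to\Hom(B_1,P)$. For $x\in\Hom(B_1,K)$, the fiber $f_K^{-1}(x)$ is the set of $K$-points of
\[
 Z_x \ = \ \Spec\Big(\rho_K(B_2)\,\big/\,\big\langle f(b)-x(b)\ \big|\ b\in B_1\big\rangle\Big).
\]

\begin{thm}\label{thm:relative}
Let $K$ be a valued field and $f:B_1\to B_2$ a homomorphism of finitely generated bands. Let $x\in\Hom(B_1,K)$, and define $x'\in\Hom(B_1,\T)$ by $x'(b)=|x(b)|$. Then $\dim Z_x\leq\dim f_\T^{-1}(x')$.
\end{thm}

When $K$ is algebraically closed and non-trivially valued, we have $\dim Z_x=\dim f_K^{-1}(x)$, and this is the inequality of \cite[Theorem 2.3]{BL}. Our proof needs neither hypothesis on $K$. The application to minors in that theorem, which answers a question of Pendavingh, takes the following form.

\begin{cor}\label{cor:minor}
Let $N$ be an embedded minor of a matroid $M$. Suppose that the fiber of the restriction map $\cX_M(\T)\to\cX_N(\T)$ over the trivially valuated class is finite. Then for every field $K$, all fibers of $\cX_M(K)\to\cX_N(K)$ are finite.
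\end{cor}

\section{Two examples}

The examples in this section illustrate the two steps of the proof and are not used later.

\begin{ex}[Finding a tropical point]
Give $\Q$ the $5$-adic absolute value, and put $\|x+yi\|=\max(|x|,|y|)$ on $\Q(i)$. For $a_1=2+i$ and $a_2=2-i$ we have $\|a_1\|=\|a_2\|=1$ and $\|a_1a_2\|=1/5$, so this norm is not multiplicative. In fact
\[
 \log\|a_1^{m_1}a_2^{m_2}\| \ = \ \max(\ell_1\cdot m,\ \ell_2\cdot m),
\]
where $\ell_1=(-\log5,0)$ and $\ell_2=(0,-\log5)$. After subtracting $\eps\,m\cdot m$, the maximum over $\Z^2$ is attained at a lattice point $m$ nearest to $\ell_1/2\eps$ or to $\ell_2/2\eps$. So $2\eps m$ can accumulate only at $\ell_1$ and $\ell_2$. These are the vectors $(\log|a_1|,\log|a_2|)$ for the two extensions of the absolute value to $\Q(i)$.
\end{ex}

\begin{ex}[Finding a cube]
The foundation of $U_{2,4}$ is generated by two units subject to $a_1+a_2=1$. In logarithmic coordinates, its tropical points are the $v\in\R^2$ for which $\max(0,v_1,v_2)$ is attained twice. Each $w\in\R$ is the first coordinate of such a point, and for $w\neq0$ a tie forces this point to be $(w,0)$ or $(w,w)$. Each of these two formulas gives a tropical point for a closed set of $w$. The two closed sets cover $\R\setminus\{0\}$, so one of them contains an interval.
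\end{ex}

\section{Proof of the main theorems}

Let $K$ be a valued field and let $a=(a_1,\dotsc,a_n)$ be a tuple of nonzero elements of an extension field. For $u\in\Z^n$ write $a^u=a_1^{u_1}\dotsb a_n^{u_n}$. Let $V_K(a)$ be the set of all $v\in\R^n$ such that
\begin{equation}\label{eq:def}
 \sum_i c_i\,a^{u_i}=1 \qquad\Longrightarrow\qquad \max_i\ |c_i|\,e^{u_i\cdot v}\ \geq\ 1
\end{equation}
for all finite families of $c_i\in K$ and $u_i\in\Z^n$, repetitions allowed. This is a closed subset of $\R^n$. Let $v\in V_K(a)$. Dividing a nonempty relation with coefficients in $K^\times$ by any one of its terms, we see that
\begin{equation}\label{eq:twice}
 \sum_i c_i\,a^{u_i}=0 \qquad\Longrightarrow\qquad \max_i\ |c_i|\,e^{u_i\cdot v}\ \text{ is attained at least twice}.
\end{equation}
In particular, for $c\in K^\times$,
\begin{equation}\label{eq:binomial}
 a^u=c\,a^{u'} \qquad\Longrightarrow\qquad e^{u\cdot v}=|c|\,e^{u'\cdot v}.
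\end{equation}

\begin{lemma}\label{lem:max}
Let $L$ be a finite extension of a valued field $F$, and let $a_1,\dotsc,a_n\in L^\times$. Then $V_F(a)$ is not empty.
\end{lemma}

\begin{proof}
Fix an $F$-basis of $L$, and let $\|z\|$ be the largest absolute value of a coordinate of $z\in L$. Then $\|\sum c_iz_i\|\leq\max|c_i|\,\|z_i\|$ for $c_i\in F$. Multiplication by $a_j^{\pm1}$ is given by a matrix, so there is a constant $C\geq1$ with $\|a_j^{\pm1}z\|\leq C\|z\|$ for all $j$ and $z$. Thus $\|a^m\|$ grows at most exponentially in $m$.

For $0<\eps\leq1$, the positive function $m\mapsto\|a^m\|\,e^{-\eps\,m\cdot m}$ on $\Z^n$ therefore attains its maximum at some $m=m(\eps)$. Put $v_\eps=2\eps m$. Comparing the values at $m$ and $m+u$ gives
\begin{equation}\label{eq:touch}
 \|a^{m+u}\|\ \leq\ \|a^m\|\;e^{u\cdot v_\eps+\eps\,u\cdot u}\qquad\text{for all }u\in\Z^n.
\end{equation}
When $\pm u$ is a standard basis vector, the left side is at least $\|a^m\|/C$. Hence all coordinates of $v_\eps$ are bounded in absolute value by $1+\log C$, and $v_\eps$ converges to some $v\in\R^n$ along a sequence $\eps\to0$.

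Suppose that $\sum c_ia^{u_i}=1$ with $c_i\in F$. Multiplying by $a^m$ and using \eqref{eq:touch}, we get
\[
 \|a^m\|\ \leq\ \max_i\ |c_i|\,\|a^{m+u_i}\|\ \leq\ \|a^m\|\ \max_i\ |c_i|\,e^{u_i\cdot v_\eps+\eps\,u_i\cdot u_i}.
\]
Cancel $\|a^m\|$ and pass to the limit to obtain \eqref{eq:def}.
\end{proof}

\begin{prop}\label{prop:cube}
Let $K$ be a valued field, and let $L=K(a_1,\dotsc,a_n)$, with all $a_j\neq0$, have transcendence degree $d$ over $K$. Then $V=V_K(a)$ contains the image of $[0,1]^d$ under an injective affine map.
\end{prop}

\begin{proof}
We may assume that $a_1,\dotsc,a_d$ is a transcendence basis, so that $L$ is finite over $F=K(a_1,\dotsc,a_d)$. Let $\pi:\R^n\to\R^d$ be the projection to the first $d$ coordinates.

We first show that $\pi(V)=\R^d$. Given $w\in\R^d$, put
\[
 \Big|\sum_u c_u\,a_1^{u_1}\dotsb a_d^{u_d}\Big| \ = \ \max_u\ |c_u|\,e^{u\cdot w}
\]
on the polynomial ring $K[a_1,\dotsc,a_d]$. This is the Gauss norm. It is multiplicative, as one sees by taking in each factor the lexicographically first term of maximal size. So it makes $F$ a valued field extending $K$. Lemma~\ref{lem:max} gives a point $v\in V_F(a)\subset V$. For $j\leq d$ we have $a_j\in F$, so \eqref{eq:binomial}, applied over $F$, gives $e^{v_j}=|a_j|=e^{w_j}$. Thus $\pi(v)=w$.

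Next, for each $j>d$ fix a nonzero polynomial over $K$ that vanishes at $(a_1,\dotsc,a_d,a_j)$. By \eqref{eq:twice}, at each $v\in V$ two distinct terms of this polynomial tie. This means that $v$ satisfies one of finitely many nontrivial affine equations in $v_1,\dotsc,v_d,v_j$. Such an equation either confines $\pi(v)$ to a hyperplane of $\R^d$ or expresses $v_j$ as an affine function of $\pi(v)$. Hence there are finitely many hyperplanes in $\R^d$, and finitely many affine sections $s:\R^d\to\R^n$ of $\pi$, with the following property: for each $v\in V$, either $\pi(v)$ lies on one of the hyperplanes, or $v=s(\pi(v))$ for one of the $s$.

Since $\pi(V)=\R^d$, these hyperplanes and the closed sets $s^{-1}(V)$ cover $\R^d$. A finite union of nowhere dense sets is nowhere dense, so some $s^{-1}(V)$ contains a $d$-dimensional cube. Finally, $s$ is injective because it is a section.
\end{proof}

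\begin{proof}[Proof of Theorems~\ref{thm:absolute} and \ref{thm:relative}]
For Theorem~\ref{thm:absolute}, give $K$ the trivial absolute value and let $R=\rho_K(B)$. For Theorem~\ref{thm:relative}, let $B=B_2$ and let $R$ be the coordinate ring of $Z_x$. We may assume that $R\neq0$. Put $d=\dim R$, and choose a prime ideal $\mathfrak p$ with $\dim R/\mathfrak p=d$. The fraction field $L$ of $R/\mathfrak p$ has transcendence degree $d$ over $K$.

Let $\varphi:B\to L$ be the natural map, and let $a_1,\dotsc,a_n$ be the nonzero images of a finite set of generators of $B$. Then $L=K(a_1,\dotsc,a_n)$, and each $\varphi(b)$ is either zero or a monomial $a^u$. For $v\in V_K(a)$, define $h_v:B\to\T$ by
\[
 h_v(b)=0\quad\text{if }\varphi(b)=0,\qquad\qquad h_v(b)=e^{u\cdot v}\quad\text{if }\varphi(b)=a^u.
\]
This map is well defined by \eqref{eq:binomial}, it is multiplicative, and it preserves $0$ and $1$. If $\sum b_i\in N_B$, then $\sum\varphi(b_i)=0$, so $\sum h_v(b_i)\in N_\T$ by \eqref{eq:twice}. Thus $h_v\in\Sigma_B$. In the relative case, $\varphi(f(b))=x(b)\in K$ for all $b\in B_1$, so $h_v(f(b))=|x(b)|$ by \eqref{eq:binomial}. Thus $h_v\in f_\T^{-1}(x')$.

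The map $v\mapsto h_v$ is continuous and injective. By Proposition~\ref{prop:cube}, the Hausdorff space $\Sigma_B$, respectively $f_\T^{-1}(x')$, therefore contains a closed subspace homeomorphic to $[0,1]^d$. The cube has covering dimension $d$, and a closed subspace has dimension at most that of the whole space \cite[Chapter 3]{Pears}. This proves both inequalities.

If the tropical space in question is finite, then $d=0$. In this case $R$ has finitely many maximal ideals, and hence finitely many $K$-points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Restriction to $N$ is natural in the pasture, so it is induced by a homomorphism $f:F_N\to F_M$. Give $K$ the trivial absolute value. Then $x'$ is the trivially valuated class for every $x\in\cX_N(K)$. By Theorem~\ref{thm:relative}, $\dim Z_x\leq0$, so $f_K^{-1}(x)$ is finite.
\end{proof}

\begin{rem}
Lemma~\ref{lem:max} is a weak form of the classical theorem that an absolute value extends to every finite extension: given an extension, one can take $v_j=\log|a_j|$. A reader who prefers to quote that theorem needs only Proposition~\ref{prop:cube} and the definition of $h_v$.
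\end{rem}

\appendix

\section{Bands}\label{app:bands}

We follow \cite{BJL} and \cite{BL}. Let $B$ be a commutative monoid with identity $1$ and absorbing element $0$. The finite formal sums of elements of $B$ form a semiring $B^+$, in which $0$ is identified with the empty sum. A \emph{band} is such a monoid together with an ideal $N_B\subset B^+$, its \emph{nullset}, such that each $b\in B$ has exactly one $b'\in B$ with $b+b'\in N_B$. It is \emph{finitely generated} if the monoid is. A \emph{homomorphism} of bands is a multiplicative map that preserves $0$ and $1$ and, applied term by term, carries nullset into nullset.

A commutative ring is a band whose nullset consists of the formal sums that add up to zero. The \emph{tropical hyperfield} $\T$ is the multiplicative monoid $\R_{\geq0}$. Its nullset consists of the empty sum and the sums whose largest term occurs at least twice.

\emph{Pastures} are a class of bands in which all nonzero elements are invertible. They include fields and $\T$. They occur in our proofs only in Corollary~\ref{cor:minor}, through the universal property of the foundation.

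\section{Rigid matroids}\label{app:matroids}

We deduce Lafforgue's theorem directly from Proposition~\ref{prop:cube}. The matroid input is classical: the spanning forest normalization of a matrix \cite{BrL}, and the fact that a valuated matroid induces a matroid subdivision \cite{Speyer}. We include the arguments. For a subset $I$ of the ground set, $e_I$ denotes its indicator vector.

\begin{proof}[Proof of Corollary~\ref{cor:Lafforgue}]
Let $M$ be a rigid matroid on $E$, and give the field $K$ the trivial absolute value. Fix a basis $I_0$. Let $G$ be the graph on $E$ that joins $i\in I_0$ to $j\notin I_0$ when $I_0-i+j$ is a basis, and choose a spanning tree in each component of $G$.

Call an $I_0\times E$ matrix $A$ representing $M$ \emph{normalized} if its columns in $I_0$ form the identity matrix and $A_{ij}=1$ for every tree edge $ij$. Every representation is projectively equivalent to a normalized one. Indeed, once the columns in $I_0$ form the identity, the other nonzero entries correspond to the edges of $G$. We then scale rows and columns, working outward from a root of each tree, and rescale the columns in $I_0$ to restore the identity.

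The normalized matrices are the $K$-points of an affine $K$-scheme of finite type, obtained by setting the non-basis maximal minors to zero and inverting the others. It suffices to show that every residue field $L$ of this scheme is algebraic over $K$. Let $A$ be the corresponding normalized matrix over $L$, and let $a=(a_I)$ be the tuple of its maximal minors, indexed by the bases of $M$. Each entry of $A$ is $0$ or some $\pm a_I$, so $L=K(a)$. By Proposition~\ref{prop:cube}, it is enough to show that every $v\in V_K(a)$ is zero.

For bases $I,J$ and $i\in I\setminus J$, we have the Pl\"ucker relation
\[
 a_Ia_J\ =\ \sum_j\pm\,a_{I-i+j}\,a_{J-j+i},
\]
where $j$ runs over the elements of $J\setminus I$ for which both subscripts are bases. By \eqref{eq:twice}, some such $j$ satisfies $v_I+v_J\leq v_{I-i+j}+v_{J-j+i}$. Hence for every $y\in\R^E$, the bases that maximize $v_I-y\cdot e_I$ satisfy the exchange axiom. These sets of bases are the vertex sets of the cells of the regular subdivision defined by $v$, which is therefore a matroid subdivision. Since $M$ is rigid, it is trivial. This means that there are $y\in\R^E$ and $c\in\R$ with $v_I=c+y\cdot e_I$ for all bases $I$.

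If $I=I_0$, or $I=I_0-i+j$ for a tree edge $ij$, then $a_I=\pm1$, so $v_I=0$ by \eqref{eq:binomial}. Thus $y_i=y_j$ along tree edges, and $y$ is constant on each component of $G$. The matrix $A$ is block diagonal with respect to these components, so every basis meets each component in as many elements as $I_0$ does. Therefore $v_I=v_{I_0}=0$ for every basis $I$.
\end{proof}

\end{document}
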